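# Parallel retrieval far beyond the cross-talk line in a spin-glass model of immune networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of T-clones that stores sparse signalling patterns can instruct extensively many B-clones at once. For patterns of large mean size $c$ and noise $T<1$, replica theory places the onset of clonal cross-talk at a load $\alpha$ of order $c^{-2}$. Beyond this point the overlaps at extensive load have been computed only in the replica-symmetric approximation. We determine their equilibrium distribution inside the cross-talk phase as $c\to\infty$, rigorously and with no replica ansatz. Almost all patterns are retrieved with macroscopic overlap up to loads of order $c^{-1}$, and the overlap law is the unique maximizer of an explicit concave functional. At higher loads the distribution consists of two sharp peaks if and only if $\alpha\ll c^{-2/3}$, and it is Gaussian for $c^{-2/3}\ll\alpha\ll1$. On/off control of the effectors therefore outlives the percolation threshold by a factor of order $c^{4/3}$.

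---

The statistical mechanics of immune networks goes back to Parisi [1], and gained a new direction when diluted patterns were found to be retrievable in parallel [2]. Agliari, Annibale, Barra, Coolen and Tantari [3,4] treated extensively many patterns of finite size. Assuming replica symmetry, they computed the distribution of the overlaps and located a transition from parallel processing to clonal cross-talk. They expected replica symmetry to fail in the second phase [4]. Their analysis was extended to general degree distributions in [5]. At sub-extensive load, parallel retrieval with finitely many patterns per T-clone was found in [6], and states with equal overlaps were shown to become unstable at low noise [7]. Very recently, free energy formulas have been obtained for fully connected Hopfield models [8,9] and for diluted even-spin and $K$-sat models [10]. To our knowledge, none of these works determines the overlap distribution in the cross-talk phase. In this paper we do so for large patterns.

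The biological question is how many effectors (B-clones) a given population of coordinators (T-clones) can control. If the signals received by the effectors form two separated peaks, each effector is told unambiguously either to expand or to contract. If they form one central peak, the instructions are graded and the most likely signal is the null one. We will see that the change from one situation to the other occurs at much higher loads than the onset of cross-talk.

We use the model of [3]. There are $N$ T-clones with states $\sigma_i=\pm1$, and $n=\alpha N$ B-clones. The cytokine variables $\xi_i^\mu$ are independent. They take each of the values $\pm1$ with probability $p/2$, where $p=c/N$, and are zero otherwise. At noise level $T=1/\beta$ the T-clones have the distribution
$$
\frac1Z\exp\Big(\frac{\beta}{2c}\sum_{\mu=1}^nM_\mu^2\Big),\qquad M_\mu=\sum_{i=1}^N\xi_i^\mu\sigma_i. \tag{1}
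$$
Given $\sigma$, the B-clone sizes are $b_\mu=\sqrt{\beta/c}\,M_\mu+z_\mu$, with independent standard Gaussians $z_\mu$. Throughout, $\beta>1$ is fixed and $m_0$ is the positive root of $m=\tanh\beta m$.

Two numbers describe the topology. The branching ratio $\alpha c^2$ equals one at the percolation threshold, while
$$d=\alpha c=pn$$
is the mean number of patterns in which a T-clone takes part. The cross-talk line of [3] can be written as $\alpha c^2\sum_k e^{-c}c^k\vartheta_k^2/k!=1$, where $\vartheta_k$ is the pair correlation of a Curie–Weiss ferromagnet with $k+2$ spins and coupling $\beta/c$. Since $\vartheta_k\to m_0^2$ for $k\sim c\to\infty$, this line lies at $\alpha\sim m_0^{-4}c^{-2}$. All loads $\alpha\gg c^{-2}$ are thus in the cross-talk phase.

Our order parameter is that of [3], the empirical distribution of the $M_\mu$. Reversing a pattern changes neither its law nor (1). Hence, given the $|M_\mu|$, the signs of the overlaps are independent and fair.

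Put $f(h)=\ln\cosh\beta h$. For a probability measure $\pi$ on $[0,1]$, define
$$
\Phi_d(\pi)=\frac1d\,\mathbb Ef(h)-\frac\beta2\int m^2\,\pi(dm),\qquad h=\sum_{j\le\mathrm{Poisson}(d)}\epsilon_jm_j, \tag{2}
$$
with independent $m_j\sim\pi$ and fair signs $\epsilon_j$. At $d=0$ the first term is read as $\int f\,d\pi$. Further, with $z$ standard Gaussian, let $q>0$ solve
$$
\beta\,\mathbb E\cosh^{-2}(\beta\sqrt q\,z)=1,
$$
and set $X_\mu=\sqrt{\alpha/c}\,M_\mu$.

Consider any sequence of systems with $c\to\infty$, $c/N\to0$ and $\alpha$ bounded. This includes taking first the limit of [3], $N\to\infty$ at fixed $\alpha$ and $c$, and then letting $c$ grow. Probabilities refer to drawing $\xi$ and then an equilibrium configuration. We prove the following.

**(i)** *If $\alpha c\to d_0<\infty$, the empirical law of $|M_\mu|/c$ converges in probability to the unique maximizer $\pi^*$ of $\Phi_{d_0}$, and $(cn)^{-1}\ln(Z/2^N)\to\Phi_{d_0}(\pi^*)$ in probability. The measure $\pi^*$ consists of finitely many atoms, all in $(0,m_0]$. For $d_0=0$ it is $\delta_{m_0}$. For $d_0>0$ it has at least $d_0e^{-d_0}/(2T)$ atoms, and exactly one if $T$ is close enough to $1$.*

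**(ii)** *If $\alpha c\to\infty$ and $\alpha c^{2/3}\to0$, then*
$$
\frac1n\sum_\mu\big(|X_\mu|-\sqrt q\big)^2\to0\quad\text{in probability.} \tag{3}
$$

**(iii)** *If $\alpha c^{2/3}$ has a finite positive limit, the left side of (3) exceeds a positive constant with probability tending to one.*

**(iv)** *If $\alpha c^{2/3}\to\infty$ and $\alpha\to0$, the empirical law of the $X_\mu$ converges in probability to $\mathcal N(0,q)$ in the quadratic Wasserstein distance.*

**(v)** *If $\alpha$ stays away from zero, every limit point of the law of $M_1/\sqrt c$ is a mixture of centred Gaussians.*

The exponent $2/3$ comes from a competition. For Gaussian patterns the mean free energy depends only on the length of the overlap vector, a degeneracy familiar from [11]. Sparsity lifts it by a term of order $1/d$, which favours overlaps of equal modulus. Disorder lifts it by a spin-glass term of order $\sqrt\alpha$, which favours a random direction. The ratio of the two is $d\sqrt\alpha=(\alpha c^{2/3})^{3/2}$.

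We begin the proof by reducing equilibrium to a maximization over clone sizes, in the spirit of [12]. On $\mathbb R^n$ write
$$(x,x')=\frac1n\sum_\mu x_\mu x'_\mu,\qquad \|x\|^2=(x,x),\qquad \|x\|_4^4=\frac1n\sum_\mu x_\mu^4.$$
Constants $C$ do not depend on $N$, $n$ or $c$. The symbols $O_P$ and $o_P$ denote orders in probability, and "w.h.p." means with probability tending to one. Define
$$
h_i(x)=\frac1{\sqrt d}\sum_\mu\xi_i^\mu x_\mu,\qquad L(x)=\frac1N\sum_if(h_i(x))-\frac\beta2\|x\|^2,\qquad \bar L=\mathbb EL .
$$
Then $\mathbb Eh_i(x)^2=\|x\|^2$ and $N^{-1}\sum_i\sigma_ih_i(x)=(X,x)$. The weight of $\sigma$ in (1) is $e^{\beta N\|X\|^2/2}$.

Let $\phi$ be 1-Lipschitz with $\phi(0)=0$. Symmetrization and the contraction principle [13, Lemma 6.3 and Theorem 4.12] each cost a factor two in $L^2$ norm, and give
$$
\mathbb E\sup_{\|x\|\le R}\Big|\frac1N\sum_i\phi(h_i(x))-\mathbb E\phi(h_1(x))\Big|^2\le16\,\mathbb E\sup_{\|x\|\le R}\Big|\frac1N\sum_i\epsilon_ih_i(x)\Big|^2=16R^2\alpha. \tag{4}
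$$
Taking $\phi=f/\beta$ controls $L-\bar L$. Taking $\phi=|\cdot|$ controls
$$
K:=\max_\sigma\|X\|=\sup_{\|x\|\le1}\frac1N\sum_i|h_i(x)|,\qquad \mathbb E(K-1)_+^2\le16\alpha. \tag{5}
$$

Let $\Pi=N^{-1}\ln(Z/2^N)$. Since $\frac12\|X\|^2\ge(X,x)-\frac12\|x\|^2$, we have $\Pi\ge\max L$. At fixed $\xi$, the vector $x=\sqrt{\alpha/\beta}\,b=X+\sqrt{\alpha/\beta}\,z$ has density $(2\pi\alpha/\beta)^{-n/2}e^{N(L(x)-\Pi)}$. Its entropy is at most that of an isotropic Gaussian with the same second moment. Together with Jensen's inequality this gives
$$
\mathbb E[\Pi-L(x)]\le\frac\alpha2\ln\Big(e+\frac{e\beta\,\mathbb E\|X\|^2}{\alpha}\Big).
$$
Let $k_\mu$ be the number of nonzero entries of pattern $\mu$, so that $|M_\mu|\le k_\mu$ and $\mathbb E(k_\mu-c)^2\le c$. Then $\mathbb E\|X\|^2/\alpha\le\min\{c+1,\mathbb EK^2/\alpha\}$.

Now clip the coordinates of $x$ to obtain a point $y$ of the box $B=[-\sqrt d,\sqrt d]^n$. Clipping a coordinate of modulus $(1+v)\sqrt d$ lowers $NL$ by at most
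$$\beta\big[(k_\mu-c)v-cv^2/2\big]\le\beta(k_\mu-c)^2/(2c).$$
Moreover, clipping is a contraction, and $X_\mu$ lies within $\sqrt d\,|k_\mu-c|/c$ of $[-\sqrt d,\sqrt d]$. We conclude that
$$
L(y)\le\max L\le\Pi,\qquad \mathbb E[\Pi-L(y)]\le C\alpha\ln\big(e+\min\{c,\alpha^{-1}\}\big),\qquad \mathbb E\|y-X\|^2\le4\alpha. \tag{6}
$$
For (i)–(iv) it therefore suffices to study the near-maximizers of $L$ in $B$.

The mean $\bar L$ is accessible through the identity
$$
f(h)=\int_0^\infty(1-\cos\omega h)\,\rho(d\omega),\qquad \rho(d\omega)=\frac{d\omega}{\omega\sinh(\pi\omega/2\beta)}, \tag{7}
$$
whose second derivative is the standard Fourier representation of $\beta^2\cosh^{-2}\beta h$. It gives
$$
\bar L(x)=\int(1-\varphi_x)\,d\rho-\frac\beta2\|x\|^2,\qquad \varphi_x(\omega)=\prod_\mu\Big[1-p\Big(1-\cos\frac{\omega x_\mu}{\sqrt d}\Big)\Big]. \tag{8}
$$
The Gaussian counterpart of (8) is
$$F(Q)=\mathbb Ef(\sqrt Qz)-\frac{\beta Q}2=\int(1-e^{-Q\omega^2/2})\,d\rho-\frac{\beta Q}2.$$
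We have $F''<0$, $F'(0)=\beta(\beta-1)/2>0$ and $F'(\infty)<0$. So $F$ has a unique maximizer, and $F'=0$ is the equation defining $q$. Integration by parts gives $q=\mathbb E[\sqrt q\,z\tanh(\beta\sqrt q\,z)]<\sqrt q$, so $q<1$.

We can now prove (i). With $\Lambda_\pi(\omega)=\int(1-\cos\omega m)\,\pi(dm)$, formula (7) turns (2) into
$$
\Phi_d(\pi)=\int\frac{1-e^{-d\Lambda_\pi}}{d}\,\rho(d\omega)-\frac\beta2\int m^2\,\pi(dm). \tag{9}
$$
This is jointly continuous in $d\ge0$ and $\pi$, by dominated convergence. For $d>0$ it is strictly concave in $\pi$, because $\Lambda_\pi$ determines $\pi$. For $d=0$ its only maximizer is $\delta_{m_0}$. So $\pi^*$ exists and is unique.

For $x\in B$, let $\pi_x$ be the empirical law of $|x_\mu|/\sqrt d$. Comparing the products factor by factor gives $|\varphi_x-e^{-d\Lambda_{\pi_x}}|\le pd\min\{2,\omega^4\}$. Using also (4) with $R=\sqrt d$,
$$
\sup_{x\in B}|L(x)/d-\Phi_d(\pi_x)|=O_P(c^{-1/2}+p).
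$$
The law $\pi^*$ is a limit of laws $\pi_x$, since either $n=d/p\to\infty$ or $\pi^*$ is a point mass. As $\alpha/d=1/c$, (6) now yields
$$\Phi_{d_0}(\pi^*)-o_P(1)\le\Pi/d\le\Phi_{d_0}(\pi_y)+o_P(1).$$
Compactness and uniqueness force $\pi_y\to\pi^*$. Since $M_\mu/c=X_\mu/\sqrt d$ and $\mathbb E\|y-X\|^2/d\le4/c$, both convergence statements follow.

To describe $\pi^*$, take $d=d_0>0$ and $h$ as in (2) with $\pi=\pi^*$. The derivative of (9) in the direction $\delta_m-\pi^*$ is $g(m)-\int g\,d\pi^*$, where
$$
g(m)=\mathbb E[f(h+m)-f(h)]-\beta m^2/2.
$$
So $\pi^*$ is carried by the maximizers of $g$ on $[0,1]$. By the symmetry of $h$, for $m\ge0$ we have
$$g'(m)=\beta\big(\mathbb E\tanh\beta(h+m)-m\big)\le\beta(\tanh\beta m-m).$$
Hence these maximizers lie in $[0,m_0]$ and are global maximizers of the even function $g$. They are finite in number, because $g$ is nonconstant and, by the exponential decay of $\rho$, analytic.

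Suppose that $0$ were an atom. Then $g$ would vanish on the support of $\pi^*$, and $g''(0)\le0$. Bounding the concave function $1-e^{-v}$ by its tangent at $v=d\Lambda_{\pi^*}$, we would get
$$
F(q)-d\,\Phi_d(\pi^*)\le\frac q2\,g''(0)-d\int g(m)\,\pi^*(dm)\le0 .
$$
But $1-\cos t\le t^2/2$ gives $d\,\Phi_d(\pi^*)\le F(Q)$ for $Q=d\int m^2\pi^*(dm)$, with strict inequality unless $Q=0$. As $F(0)<F(q)$, this is a contradiction.

At an atom $m$, the condition $g''(m)\le0$ reads $\mathbb E\cosh^{-2}\beta(h+m)\le T$. The left side is at least $\mathbb P(h=-m)\ge\frac12de^{-d}\pi^*(\{m\})$. Summing over the atoms bounds their number from below. As $T\uparrow1$ we have $m_0\to0$, so $h\to0$ in probability and $g^{(4)}\to-2$ uniformly on $[0,m_0]$. Then $g'$ is strictly concave there and vanishes at $0$, so it has at most one positive zero. This proves (i).

Next we let $d\to\infty$ and $\alpha\to0$, as is the case in (ii)–(iv). Write $Q=\|x\|^2$, $t_\mu=\omega x_\mu/\sqrt d$ and $\psi(t)=\cos t-1+t^2/2$. We use
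$$
\frac{t^4}{24}\Big(1-\frac{t^2}{30}\Big)\le\psi(t)\le\frac{t^4}{24},\qquad (1-\cos t)^2\le6\psi(t).
$$
The last bound holds because the difference of its two sides is even, vanishes at zero and has second derivative $4(1-\cos t)^2$. Since $-v-v^2\le\ln(1-v)\le-v$ on $[0,\frac12]$, for $p\le1/12$ we can write $\varphi_x=e^{-Q\omega^2/2+J}$ with
$$(1-6p)\,p\sum_\mu\psi(t_\mu)\le J\le p\sum_\mu\psi(t_\mu)\le\frac{\omega^4\|x\|_4^4}{24d}.$$
From (8) and $J\le e^J-1\le Je^J$ we obtain
$$
\bar L(x)=F(Q)-D(x),\qquad \int e^{-Q\omega^2/2}J\,d\rho\le D(x)\le\int\varphi_xJ\,d\rho. \tag{10}
$$

Let $B'=\{x\in B:\|x\|\le2\}$. Keep only $\omega\le1$ in the lower bound of (10), and use $\varphi_x\le1$ in the upper bound. Recalling also that $F''<0$, we find on $B'$
$$
C^{-1}\|x\|_4^4\le d\,D(x)\le C\|x\|_4^4,\qquad F(q)-F(Q)\ge C^{-1}(Q-q)^2. \tag{11}
$$
For fixed $R$ and $Q\to q$, dominated convergence in (10) gives the sharper estimate
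$$
d\,D(x)\ge\frac\kappa n\sum_\mu x_\mu^4\,\mathbf 1\{|x_\mu|\le R\}-o(1),\qquad \kappa=\frac1{24}\int\omega^4e^{-q\omega^2/2}\,d\rho>0. \tag{12}
$$
It is uniform in $x$, and is an equality up to $o(1)$ when all $|x_\mu|\le R$.

By (5) and (6), $y\in B'$ w.h.p. Comparing $L(y)$ with the value at $\sqrt q\,(1,\dots,1)$, by means of (4), (6) and (12), we get
$$
F(q)-F(\|y\|^2)+D(y)\le\frac{\kappa q^2+o(1)}{d}+O_P(\sqrt\alpha). \tag{13}
$$

In case (ii) the last term is $o_P(1/d)$. Take any sequence $y\in B'$ that satisfies (13) with an error $o(1/d)$. By (11), $\|y\|^2\to q$ and $\|y\|_4$ is bounded. Every limit point of the empirical laws of the $|y_\mu|$ therefore has second moment $q$. By (12), with $R$ arbitrary, its fourth moment is at most $q^2$. So it is $\delta_{\sqrt q}$. The bound on $\|y\|_4$ upgrades this to mean-square convergence, and (6) transfers it to $X$. This proves (ii).

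In cases (iii) and (iv) the fluctuations of $L$ matter, and we replace them by a spherical spin glass. We use Lindeberg's method in the form of [14]; reducing a sparse problem to a Gaussian ground state follows the idea of [15]. Now $1/d=O(\sqrt\alpha)$ and $n\to\infty$. By (13), $y$ lies w.h.p. in the deterministic set
$$
S=\{x\in B':\bar L(x)\ge F(q)-\alpha^{1/4}\}.
$$
On $S$, (11) gives $|Q-q|\le C\alpha^{1/8}$ and $\|x\|_4^4/d\le C\alpha^{1/4}$. Put
$$
Y(x)=\frac{L(x)-\bar L(x)}{\sqrt\alpha}=\frac1{\sqrt{Nn}}\sum_iU_i(x),\qquad U_i(x)=f(h_i(x))-\mathbb Ef(h_i(x)).
$$

Let $\zeta(r)$ be the covariance of $f(\sqrt qz)$ and $f(\sqrt qz')$ when $z,z'$ are standard Gaussians with correlation $r$. The Hermite expansion gives $\zeta(r)=\sum_{k\ge1}\zeta_kr^{2k}$ with $\zeta_k\ge0$, $\zeta_1=\beta^2q^2/2$ and $\zeta''(1)<\infty$. Let $G$ be the centred Gaussian field on $\mathbb S=\{u:\|u\|=1\}$ with covariance $\zeta((u,v))/n$, and set $G(x)=G(x/\|x\|)$ for $x\in S$. On $\mathbb S$,
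$$
\frac{\zeta_1}{n}\min_\pm\|u\pm v\|^2\le\mathbb E(G(u)-G(v))^2\le\frac{\zeta'(1)}n\|u-v\|^2. \tag{14}
$$
The sphere is covered by $(3/\varepsilon)^n$ balls of radius $\varepsilon\le1$, so Dudley's entropy bound [13] gives
$$
\eta(\varepsilon):=\sup_n\,\mathbb E\sup_{\|u-v\|\le\varepsilon}|G(u)-G(v)|\to0\quad(\varepsilon\to0),\qquad \Gamma:=\mathbb E\max G\le C.
$$
By Gaussian concentration, any supremum of $G$ plus a deterministic function has variance at most $\zeta(1)/n$. In particular $\mathbb E\max G^2\le C$.

We claim that, uniformly over bounded deterministic functions $a$ on $S$,
$$
\mathbb E\sup_S(Y+a)-\mathbb E\sup_S(G+a)\to0. \tag{15}
$$

First we compare covariances. In $\mathbb Ef(h_1(x))f(h_1(x'))$, replace the $\xi_1^\mu$ one at a time by $\mathcal N(0,p)$ variables. The first three moments agree, and the fourth and fifth absolute moments are at most $Cp$. The fourth derivatives of $f(h)f(h')$ are bounded by $C(1+|h|+|h'|)$, and $|x_\mu|,|x'_\mu|\le\sqrt d$. By Taylor's formula the total error is at most $C(\|x\|_4^4+\|x'\|_4^4)/d$. The same holds for $\mathbb Ef(h_1(x))$. Changing the norms of $x$ and $x'$ to $\sqrt q$ then costs $C\alpha^{1/8}$, as $f$ is Lipschitz. So on $S$ the covariance of $U_i$ is within $C\alpha^{1/8}$ of that of $V_i$, where the $V_i$ are independent copies of $\sqrt n\,G$.

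Second, we discretize. Divide $S$ into at most $(C/\alpha)^n$ cells of diameter at most $\alpha$. In each cell keep one point at which $a$ is within $\alpha$ of its supremum over the cell. Since $|Y(x)-Y(x')|\le\beta(K+1)\|x-x'\|/\sqrt\alpha$, both terms of (15) change by at most $C\sqrt\alpha+\eta(C\alpha)$. Replacing the maximum over these points by $(\tau n)^{-1}\ln\sum e^{\tau n(\cdot)}$ costs at most $\tau^{-1}\ln(C/\alpha)$.

Third, we exchange $U_i$ for $V_i$, one index at a time. Put $\lambda=\tau\sqrt\alpha$ and suppose $\lambda\le1$. One exchange alters the expected logarithm by $\mathbb E\ln[e^{\lambda U_i}]-\mathbb E\ln[e^{\lambda V_i}]$, where $[\cdot]$ is an average over the points with weights independent of $U_i$ and $V_i$. Taylor's formula gives
$$
\Big|\ln[e^{\lambda U}]-\lambda[U]-\frac{\lambda^2}2\big([U^2]-[U]^2\big)\Big|\le C\lambda^3\,[|U|^3e^{|U|}]\,[e^{|U|}]\le C\lambda^3[e^{3|U|}].
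$$
The last average has bounded expectation for both $U_i$ and $V_i$. For $U_i$ this follows from $\mathbb Ee^{vh_i(x)}\le e^{\|x\|^2(\cosh v-1)}$, valid on $B$. Summing over $i$ and dividing by $\tau n$, the exchanges cost at most $C(\tau\alpha^{1/8}+\tau^2\sqrt\alpha)$. The choice $\tau=\alpha^{-1/16}$ proves (15).

From now on let $a=(\bar L-F(q))/\sqrt\alpha\le0$, so that $Y+a=(L-F(q))/\sqrt\alpha$. By (6), $y$ attains $\sup_S(Y+a)$ up to $o_P(1)$. Let $A\subset S$ be deterministic and fix $t>0$. Adding $t\mathbf 1_A$ never lowers the supremum, and raises it by $t-o_P(1)$ when $y\in A$. Markov's inequality and (15) give
$$
\mathbb P(y\in A)\le\frac2t\Big\{\mathbb E\sup_S(G+a+t\mathbf 1_A)-\mathbb E\sup_S(G+a)\Big\}+o(1). \tag{16}
$$

To prove (iv), we show that all near-ground states of $G$ have nearly Gaussian coordinates. Let $W(u)$ be the quadratic Wasserstein distance between the empirical law of the $u_\mu$ and $\mathcal N(0,1)$. Let $E_t=\{u\in\mathbb S:G(u)\ge\max G-t\}$. We claim that for every $\theta>0$ and all sufficiently small $t$,
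$$
\limsup_{n\to\infty}\mathbb P\Big(\sup_{E_t}W>\theta\Big)\le Ct^{1/4}. \tag{17}
$$

We perturb $G$ by an independent copy $G'$, a standard device in the study of disorder chaos [16]. The field $G+\sqrt t\,G'$ has the law of $\sqrt{1+t}\,G$, so
$$\sqrt{1+t}\,\Gamma\ge\Gamma-t+\sqrt t\,\mathbb E\max_{E_t}G'.$$
Thus $\mathbb E\max_{E_t}G'\le C\sqrt t$. Outside an event of probability $Ct^{1/4}$, the conditional mean of $\max_{E_t}G'$ given $G$ is therefore at most $t^{1/4}$.

Sudakov's inequality [13] states that $\mathcal M$ jointly Gaussian centred variables at mutual $L^2$ distance at least $\varepsilon$ have expected maximum at least $C^{-1}\varepsilon\sqrt{\ln\mathcal M}$. By (14), outside the above event $E_t$ is covered by $2\exp(Cn\sqrt t/\theta^2)$ balls of radius $\theta/2$ centred on $\mathbb S$.

An independent uniform rotation preserves the law of $E_t$ and makes each centre uniform on $\mathbb S$. The function $W$ is 1-Lipschitz, and tends to zero in probability at a uniform point. By concentration on the sphere, for large $n$ each rotated centre has $W>\theta/2$ with probability at most $2e^{-n\theta^2/C}$. For small $t$ a union bound proves (17).

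Now take $A=\{x\in S:W(x/\|x\|)>\theta\}$. Since $a\le0$, (17) bounds the first expectation in (16) by $\Gamma+Ct^{5/4}+o(1)$.

For the second expectation, fix $0<\varepsilon<1/4$ and choose $R$ with $\mathbb E(|z|-R)_+^2\le\varepsilon^2$. By (17) with $t\to0$, a maximizer $u$ of $G$ has $W(u)\le\varepsilon$ w.h.p. Clipping $u$ at $R$ and normalizing gives $v\in\mathbb S$ with $\|v-u\|\le4\varepsilon$ and $|v_\mu|\le2R$. By (11),
$$\sqrt q\,v\in S,\qquad a(\sqrt q\,v)\ge-\frac{CR^4}{d\sqrt\alpha}\to0,$$
where we used $\alpha c^{2/3}\to\infty$. On the exceptional event we take $v=(1,\dots,1)$ instead, which loses $o(1)$ in expectation because $\mathbb E\max G^2\le C$. So the second expectation is at least $\Gamma-\eta(4\varepsilon)-o(1)$.

Letting $\varepsilon\to0$ and then $t\to0$ in (16) gives $\mathbb P(y\in A)\to0$. As $\|y\|^2\to q$ and $\|y-X\|\to0$ in probability, (iv) follows.

To prove (iii), we show that leaving the cube $\Sigma=\{\pm1\}^n\subset\mathbb S$ brings a linear gain at a quadratic cost. Let
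$$\chi=\lim(d\sqrt\alpha)^{-1},\qquad \Gamma_0=\mathbb E\max_\Sigma G-\chi\kappa q^2,$$
and let $A$ be the set of $x\in S$ within distance $\theta$ of $\sqrt q\,\Sigma$. For $x\in A$, the point $x/\|x\|$ is within $C\theta$ of $\Sigma$. Also $v^4\mathbf 1\{|v|\le2\}\ge q^2-C\big||v|-\sqrt q\big|$ for real $v$, so (12) gives $a(x)\le-\chi\kappa q^2+C\theta+o(1)$. Hence
$$
\mathbb E\sup_A(G+a)\le\Gamma_0+\eta(C\theta)+C\theta+o(1). \tag{18}
$$

For $s,s'\in\Sigma$ and $0<r\le1$, put $w=s'-(s,s')s$ and
$$u=s\cos(r\|w\|)+\frac{w}{\|w\|}\sin(r\|w\|),$$
with $u=s$ if $w=0$. Then $u\in\mathbb S$ and $|u_\mu-s_\mu|\le3r$, so
$$\|u\|_4^4=1+\frac1n\sum_\mu(u_\mu^2-1)^2\le1+Cr^2.$$
The equality case of (12) shows that $\sqrt q\,u\in S$ and $a(\sqrt q\,u)\ge-\chi\kappa q^2-Cr^2-o(1)$.

Expanding $G$ in $L^2$ along the great circle gives
$$
G(u)=G(s)+r\sqrt{\zeta'(1)}\,(\gamma_s,s')+\mathcal R_{s,s'},
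$$
where $\gamma_s$ is a standard Gaussian vector in the hyperplane $s^\perp$. The second derivative of $G$ along a great circle has variance $(3\zeta''(1)+\zeta'(1))/n$. So the $4^n$ remainders are centred Gaussians of variance at most $Cr^4/n$, and $\mathbb E\max|\mathcal R_{s,s'}|\le Cr^2$.

We have $\max_{s'}(\gamma_s,s')=n^{-1}\sum_\mu|\gamma_{s,\mu}|$. The first $n-1$ coordinates of $\gamma_s$ have a covariance matrix of determinant $1/n$, hence a density bounded by $\sqrt n$. The $\ell^1$ ball of radius $\varepsilon n$ in $\mathbb R^{n-1}$ has volume at most $(C\varepsilon)^{n-1}$. For a small absolute constant $\varepsilon$, a union bound over $\Sigma$ therefore shows that w.h.p. $\max_{s'}(\gamma_s,s')\ge\varepsilon$ for every $s$. Applying this at a maximizer of $G$ on $\Sigma$,
$$
\mathbb E\sup_S(G+a)\ge\Gamma_0+\varepsilon r\sqrt{\zeta'(1)}-Cr^2-o(1). \tag{19}
$$

Choose $r$, and then $\theta$ and $t$, so small that (19) eventually exceeds (18) by $2t$. Both suprema have vanishing variance, so w.h.p. adding $t\mathbf 1_A$ does not change $\sup_S(G+a)$. The braces in (16) thus tend to zero. So $y\notin A$ w.h.p., and (6) gives (iii).

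It remains to prove (v). Here we use the rotational symmetry of Gaussian patterns, which is also exploited in [9]. Fix $j$, write $b=(b_1,\dots,b_j)$, and let $\phi$ be continuous with $|\phi|\le1$. By (5) and exchangeability, $\mathbb EM_\mu^2/c\le\mathbb EK^2/\alpha$ is bounded. Conditioning the Gibbs measure on the Euclidean ball $|b|\le R$ therefore changes $\mathbb E\phi(b)$ by at most $Cj/R^2$.

Consider the conditioned Gibbs average of $\phi(b)$ as a function of an entry $\xi_i^\mu$ with $\mu\le j$. Its third derivative is a joint cumulant of $\phi(b)$ with three copies of $\sqrt{\beta/c}\,b_\mu\sigma_i$, so it is bounded by $CR^3c^{-3/2}$. Replacing these $jN$ entries by $\mathcal N(0,p)$ variables costs at most
$$CjNpR^3c^{-3/2}=CjR^3c^{-1/2}.$$
After the replacement, the disorder-averaged conditioned law of $b$ is rotation invariant.

Letting $c\to\infty$ and then $R\to\infty$, every limit law of $b$ is rotation invariant. Dividing characteristic functions by that of the noise $z$, the same holds for $(M_1,\dots,M_j)/\sqrt c$. We may pass to a subsequence along which these laws converge for all $j$. Schoenberg's theorem [17] states that a function of $|\omega|$ which is a characteristic function in every dimension is a mixture of centred Gaussian ones. This proves (v).

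Finally, let us read the results in terms of the network. For $c^{-2}\ll\alpha\ll c^{-1}$ the system is deep in the cross-talk phase, yet almost every pattern is recalled with the overlap $m_0$ that it would have in isolation. At $\alpha\asymp c^{-1}$ almost every pattern is still recalled macroscopically. At low noise the clones then split into many classes with different amplitudes, which identifies the equilibrium state left after the instability found in [7].

The order $c^{-1}$ cannot be improved for macroscopic overlaps, in or out of equilibrium. Indeed, by (5), every configuration has $n^{-1}\sum_\mu(M_\mu/c)^2\le K^2/(\alpha c)$.

Unambiguous instructions survive longer. For $c^{-1}\ll\alpha\ll c^{-2/3}$ almost every B-clone has size $b_\mu\simeq\pm\sqrt{\beta q/\alpha}$, far outside its unit resting width. In the scaling $n\sim N^\delta$, $p\sim N^{-\gamma}$ of [6], with $0<\gamma<1$, this regime extends from $\delta=\gamma$ up to the new line $\delta=(1+2\gamma)/3$.

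All these statements are asymptotic in $c$. They do not give the overlap law at small fixed $c$, nor the limiting law inside the window $\alpha\asymp c^{-2/3}$.

In conclusion, a network with large sparse patterns has three load scales. Cross-talk appears at $c^{-2}$, as found in [3]. Macroscopic parallel retrieval persists up to $c^{-1}$, with the exact overlap law given by (2). Two-valued control of the effectors is lost only at $c^{-2/3}$.
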